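\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{co}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{df}[theorem]{Definition}
\newtheorem{oss}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\hX}{\hat X}
\newcommand{\eps}{\varepsilon}
\newcommand{\dft}{\operatorname{def}}
\newcommand{\SPS}{\operatorname{SPS}}

\title[When the nested superposition principle holds]{A necessary and sufficient condition for the nested superposition principle for random measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
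Pinzi and Savar\'e represent the solutions of the continuity equation on $\PP(\PP(\R^d))$ as superpositions of interacting particle systems, provided that the non-local vector field is globally integrable. We assume only the local integrability needed to write the equation, and we
\begin{itemize}
\item prove that the representation always exists if particles may pass through infinity, and give a necessary and sufficient Eulerian condition for it to exist in $\R^d$;
\item find the optimal radial growth condition on the vector field;
\item prove that a solution of the usual continuity equation is a superposition of integral curves if and only if its weak formulation holds for every bounded $C^1$ function for which it makes sense;
\item show that for random measures the analogous test is not sufficient, even if it is passed by any finite number of particles.
\end{itemize}
\end{abstract}

\maketitle
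\tableofcontents

\section{Introduction}

A solution of the continuity equation in $X:=\R^d$,
\begin{equation}\label{eq:ce}
\partial_t\mu_t+\operatorname{div}(v_t\mu_t)=0,\qquad \mu_t\in\PP(X),\quad t\in[0,T],
\end{equation}
is expected to describe particles moving along the integral curves of $v$. Ambrosio's superposition principle \cite{Amb08} confirms this when $|v|/(1+|x|)$ is integrable with respect to $\mu_t\otimes dt$.

Pinzi and Savar\'e \cite[Theorem 1.2]{PS25} proved a nested version for curves of random measures $\bM=(M_t)_{t\in[0,T]}\subset\PP(\PP(X))$ solving
\begin{equation}\label{eq:cerm}
\partial_tM_t+\operatorname{div}_{\PP}(b_tM_t)=0,\qquad b:[0,T]\times X\times\PP(X)\to\R^d .
\end{equation}
They lift $\bM$ to a law $\Lambda$ on solutions of $\partial_t\mu_t+\operatorname{div}(b_t(\cdot,\mu_t)\mu_t)=0$, and then to a law $\LL$ on interacting particle systems. Their hypothesis is $b\in L^1(\Xi)$, where $\Xi$ is the measure $d\mu(x)\,dM_t(\mu)\,dt$. Pinzi \cite{Pin25} weakened it to $|b|/(1+|x|)\in L^1(\Xi)$.

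No global bound is needed to state the equation. A cylinder function has the form $F=\Psi\circ L_\Phi$, with $\Psi\in C^1_b(\R^k)$, $\Phi=(\phi_1,\dots,\phi_k)\in C^1_c(X;\R^k)$ and $L_\Phi(\mu):=\int\Phi\,d\mu$. Its gradient is $\nabla_WF(x,\mu)=\sum_i\partial_i\Psi(L_\Phi(\mu))\nabla\phi_i(x)$, and \eqref{eq:cerm} means that
\begin{equation}\label{eq:weak}
\frac{d}{dt}\int F\,dM_t=\iint\nabla_WF(x,\mu)\cdot b_t(x,\mu)\,d\mu(x)\,dM_t(\mu)\quad\text{in }\mathscr D'(0,T)
\end{equation}
for all such $F$. The integrand belongs to $L^1(\Xi)$ for every $F$ exactly when
\begin{equation}\label{eq:loc}
\int_{\{|x|\le R\}}|b|\,d\Xi<+\infty\qquad\text{for every }R>0 .
\end{equation}
We call $(\bM,b)$ a \emph{local solution} if $\bM$ is narrowly continuous, $b$ is Borel, and \eqref{eq:weak} and \eqref{eq:loc} hold. The purpose of this paper is to determine which local solutions satisfy the nested superposition principle.

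\bigskip
\noindent\textbf{Mass passing through infinity.}
Some of them do not. Let $\mu$ be the Cauchy distribution $\pi^{-1}(1+x_1^2)^{-1}dx_1$ on the first coordinate axis, and set
\begin{equation}\label{eq:cauchy}
M_t:=\delta_\mu,\qquad b(x):=(1+x_1^2,0,\dots,0).
\end{equation}
This is a local solution, because $b\mu$ is divergence free. But $\arctan x_1$ grows at unit speed along integral curves, so a positive fraction of the mass reaches infinity before time $T$.

Let $\hX:=X\cup\{\infty\}$ be the one-point compactification, and write $C_T(Y):=C([0,T],Y)$. A curve $\gamma\in C_T(\hX)$ is an \emph{extended integral curve} of $v$ if, on the relatively open set $\{t:\gamma_t\ne\infty\}$, it is locally absolutely continuous and solves $\dot\gamma_t=v_t(\gamma_t)$ a.e. It \emph{explodes} if it takes the value $\infty$; otherwise it is an integral curve in the usual sense. We put $e_t(\gamma):=\gamma_t$, $E_t\lambda:=(e_t)_\sharp\lambda$ and $E\lambda:=(E_t\lambda)_{t\in[0,T]}$. We set $b_t(x,\mu):=0$ if $x=\infty$ or $\mu(\{\infty\})>0$.

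\begin{df}\label{def:lift}
An \emph{extended lifting} of $(\bM,b)$ is a measure $\LL\in\PP(\PP(C_T(\hX)))$ such that $(E_t)_\sharp\LL=M_t$ for all $t$, and $\LL$-a.e.\ $\lambda$ is concentrated on extended integral curves of $b_t(\cdot,E_t\lambda)$. It is a \emph{lifting} if its explosion probability
\[
\operatorname{Ex}(\LL):=\int\lambda(\{\gamma\text{ explodes}\})\,d\LL(\lambda)
\]
is zero.
\end{df}

A lifting is the measure $\LL$ of \cite[Theorem 1.2]{PS25}.

\bigskip
\noindent\textbf{The exact criterion.}
A \emph{gauge} is a continuous function $V:\hX\to[0,+\infty]$, finite on $X$, with $V\le V(\infty)$. It is \emph{coercive} if $V(\infty)=+\infty$. Examples of non-coercive gauges are $V_R(x):=\min\{(|x|-R)^+,1\}$.

We attach to each particle a mark $z$, which is constant in time and bounds $V$ along its trajectory. Accordingly, let $\mathcal R_V(\mu)$ be the set of all $\rho\in\PP(X\times\R)$ that have first marginal $\mu$ and are concentrated on
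\[
Z_V:=\{(x,z)\in X\times\R:\ V(x)\le z\le V(\infty)\}.
\]
Let $\mathcal T$ be the space of cylinder functions $F(t,\rho)=\Psi(t,L_\Phi(\rho))$, where $\Phi\in C^1_c(X\times\R;\R^k)$ and $\Psi\in C^1([0,T]\times\R^k)$ vanishes for $t\in\{0,T\}$. If $\rho$ has first marginal $\mu$, we set
\[
\mathcal DF(t,\rho):=\partial_t\Psi(t,L_\Phi(\rho))+\sum_{i=1}^k\partial_i\Psi(t,L_\Phi(\rho))\int\nabla_x\phi_i(x,z)\cdot b_t(x,\mu)\,d\rho(x,z),
\]
and we define
\begin{equation}\label{eq:CV}
\begin{gathered}
H_F(t,\mu):=\inf_{\rho\in\mathcal R_V(\mu)}\Big\{\int z\,d\rho+\mathcal DF(t,\rho)\Big\},\\
\mathcal C_V(\bM,b):=\sup_{F\in\mathcal T}\frac1T\int_0^T\!\!\int H_F(t,\mu)\,dM_t(\mu)\,dt .
\end{gathered}
\end{equation}
This quantity involves no trajectories.

\begin{theorem}[Nested superposition principle for local solutions]\label{thm:main}
Let $(\bM,b)$ be a local solution.
\begin{enumerate}
\item It has an extended lifting.
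\item For every gauge $V$,
\begin{equation}\label{eq:duality}
\min_{\LL}\iint\max_{t\in[0,T]}V(\gamma_t)\,d\lambda(\gamma)\,d\LL(\lambda)=\mathcal C_V(\bM,b),
\end{equation}
where $\LL$ ranges over the extended liftings. In particular, $\inf_\LL\operatorname{Ex}(\LL)=\lim_{R\to\infty}\mathcal C_{V_R}(\bM,b)$.
\item It has a lifting if and only if $\mathcal C_V(\bM,b)<+\infty$ for some coercive gauge $V$.
\item If $\LL$ is a lifting, then $\Lambda:=E_\sharp\LL\in\PP(C_T(\PP(X)))$ has time marginals $M_t$ and is concentrated on distributional solutions of
\begin{equation}\label{eq:nonlocal}
\partial_t\mu_t+\operatorname{div}(b_t(\cdot,\mu_t)\mu_t)=0 .
\end{equation}
Moreover, there is a Borel map $G$ such that $E\circ G=\operatorname{id}$ $\Lambda$-a.e.\ and $G_\sharp\Lambda$ is a lifting.
\end{enumerate}
\end{theorem}

Claim (1) also gives explicit sufficient conditions.

\begin{theorem}[Lyapunov functions and optimal growth]\label{thm:lyap}
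\leavevmode
\begin{enumerate}
\item Let $(\bM,b)$ be a local solution and $\Phi\in C^1_c(X;\R^k)$. Let $u(t,x,y)\in C^1([0,T]\times X\times\R^k)$ tend to $+\infty$ as $|x|\to\infty$, locally uniformly in $(t,y)$. Set
\[
\mathcal Au(t,x,\mu):=\partial_tu+b_t(x,\mu)\cdot\nabla_xu+\sum_{i=1}^k\partial_{y_i}u\int\nabla\phi_i\cdot b_t(\cdot,\mu)\,d\mu,
\]
with the derivatives of $u$ evaluated at $(t,x,L_\Phi(\mu))$. If $(\mathcal Au)^+\in L^1(\Xi)$, then every extended lifting is a lifting.
\item Let $g:[0,\infty)\to(0,\infty)$ be continuous. The condition
\begin{equation}\label{eq:radial}
\int_{\{|x|\ge1\}}\frac{(b_t(x,\mu)\cdot x)^+}{|x|\,g(|x|)}\,d\Xi<+\infty
\end{equation}
guarantees a lifting for every local solution if and only if $\int_1^\infty dr/g(r)=+\infty$.
\end{enumerate}
\end{theorem}

\bigskip
\noindent\textbf{Can the marks be removed?}
They can when $M_t=\delta_{\mu_t}$, and the answer is then particularly simple. Let $\bmu=(\mu_t)\in C_T(\PP(X))$ solve \eqref{eq:ce} in distributions, where $v$ is Borel and integrable with respect to $\m:=\mu_t\otimes dt$ on bounded sets. An \emph{(extended) superposition} of $\bmu$ is a probability measure $\lambda$ on (extended) integral curves of $v$ with $E\lambda=\bmu$. Write $\phi_t:=\phi(t,\cdot)$ and $D\phi:=\partial_t\phi+v\cdot\nabla\phi$. With $\mathcal U:=C^1([0,T]\times X;[0,1])$, define the \emph{defect}
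\[
\dft(\bmu):=\sup_{\phi\in\mathcal U}\Big\{\int\phi_T\,d\mu_T-\int\phi_0\,d\mu_0-\int(D\phi)^+\,d\m\Big\}\in[0,1].
\]
No condition is imposed on the derivatives of $\phi$ at infinity.

\begin{theorem}[The exact range of Ambrosio's principle]\label{thm:single}
The defect $\dft(\bmu)$ is the infimum of the explosion probabilities of the extended superpositions of $\bmu$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $\bmu$ has a superposition;
\item[(ii)] the identity
\begin{equation}\label{eq:identity}
\int\phi_T\,d\mu_T-\int\phi_0\,d\mu_0=\int D\phi\,d\m
\end{equation}
holds for every bounded $\phi\in C^1([0,T]\times X)$ such that $(D\phi)^+$ or $(D\phi)^-$ is $\m$-integrable;
\item[(iii)] $\dft(\bmu)=0$.
\end{enumerate}
\end{theorem}

In \eqref{eq:cauchy}, condition (ii) fails for $\phi=\arctan x_1$. The theorem also identifies the laws $\Lambda$ that can be lifted a second time (Corollary \ref{co:second}).

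One would like to characterize the random case by a test like (ii), applied to the joint law of $\mu$ and of some particles sampled from $\mu$. This is not possible.

\begin{theorem}[Finitely many particles do not suffice]\label{thm:ex}
For $d\ge2$ there is a local solution $(\bM,b)$, with $b$ locally bounded and independent of $\mu$, such that:
\begin{enumerate}
\item $(\bM,b)$ has no lifting;
\item for every $k\ge1$ there is a random element $(\gamma^1,\dots,\gamma^k,\bmu)$ of $C_T(X)^k\times C_T(\PP(X))$ such that $\bmu$ solves \eqref{eq:nonlocal}, each $\gamma^i$ is an integral curve of $b$, and $(\gamma^1_t,\dots,\gamma^k_t,\mu_t)$ has law $\int\mu^{\otimes k}\otimes\delta_\mu\,dM_t(\mu)$ for every $t$.
\end{enumerate}
\end{theorem}

By the chain rule and Tonelli's theorem, Claim (2) implies the analogue of \eqref{eq:identity} for every bounded test function $u(t,x_1,\dots,x_k,L_\Phi(\mu))$, with $u\in C^1$ and $\Phi\in C^1_c$, for which it makes sense. None of these tests detects the obstruction.

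\bigskip
\noindent\textbf{Other results and literature.}
The closest results are \cite{PS25} and \cite{Pin25}. Earlier liftings of equations on spaces of measures \cite{LSZ23,Reh20} also assume global integrability. The first order case of \cite{Pin25} is contained in Theorem \ref{thm:lyap}(2) with $g(r)=1+r$. The papers \cite{Pin25,LSZ23,Reh20} allow diffusion terms, which we do not treat. We use the theorem of \cite{PS25} as a tool, in dimensions $d+1$ and $d+2$.

For a single equation, the counterparts of Theorem \ref{thm:main}(1) and Theorem \ref{thm:lyap} are essentially known. Ambrosio, Colombo and Figalli \cite{ACF17} represent local solutions by curves passing through infinity and give a logarithmic no blow-up criterion. Our compactification adapts their argument; a related change of metric is used for local currents in \cite{ARV25}. Bogachev, R\"ockner and Shaposhnikov \cite{BRS21} prove superposition under the integrability of $|v\cdot x|/(1+|x|)^2$, and under one-sided bounds obtained from Lyapunov functions. All these conditions are only sufficient. Remark \ref{rem:bar} gives a solution that has a superposition but no Lyapunov function.

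We do not know of an earlier necessary and sufficient condition, even for \eqref{eq:ce}. Theorem \ref{thm:single} is a continuous relative of results on infinite graphs: the cyclic decomposition of flows with no flux towards infinity \cite{BFG15}, the max-flow min-cut theorem for flows along finite paths \cite{ABGPS11}, and the decomposition into cycles of digraphs with balanced cuts \cite{Joo21}. Its proof uses the gluing device of Meyers and Serrin \cite{MS64}. Formula \eqref{eq:duality} follows the pattern of Kantorovich duality and of convex duality for occupation measures \cite{Vin93}.

\bigskip
\noindent\textbf{Plan of the paper.}
\textbf{Section \ref{sec:prel}} fixes the notation and the elementary properties of liftings. In \textbf{Section \ref{sec:ext}} we construct extended liftings and prove Theorem \ref{thm:lyap}. \textbf{Section \ref{sec:dual}} completes the proof of Theorem \ref{thm:main}. Theorems \ref{thm:single} and \ref{thm:ex} are proved in \textbf{Sections \ref{sec:single}} and \textbf{\ref{sec:ex}}. Two standard tools are collected in \textbf{Appendix \ref{app}}.

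\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
Spaces of measures carry the narrow topology, and spaces of curves the compact-open topology. We regard $\PP(X)$ as a Borel subset of $\PP(\hX)$, and $C_T(X)$ as an open subset of $C_T(\hX)$. Compactly supported functions are extended by $0$ at infinity. We write $B_R$ for the closed ball of radius $R$, and we fix a smooth, locally finite partition of unity $(\chi_k)_{k\ge1}$ on $X$ with compact supports.

Under \eqref{eq:loc}, the pairs $(t,\mu)$ for which $b_t(\cdot,\mu)\notin L^1_{\rm loc}(\mu)$ form an $M_t\otimes dt$-negligible Borel set. We put $b=0$ there. This changes neither the equation nor its extended liftings.

\subsection{The globally integrable case}
We shall use the following part of \cite[Theorem 1.2]{PS25}.

\begin{theorem}[Pinzi--Savar\'e]\label{thm:PS}
In any dimension, a local solution with $b\in L^1(\Xi)$ has a lifting.
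\end{theorem}

If $\bmu$ solves \eqref{eq:ce}, then $M_t:=\delta_{\mu_t}$ solves \eqref{eq:cerm} with $b=v$, by the chain rule. For any (extended) lifting $\LL$ of this curve, $\LL$-a.e.\ $\lambda$ satisfies $E_t\lambda=\mu_t$ at rational times, hence at all times. So $\lambda$ is an (extended) superposition of $\bmu$. In particular, Theorem \ref{thm:PS} contains Ambrosio's principle for $v\in L^1(\m)$.

\subsection{Elementary properties of liftings}

\begin{lemma}\label{lem:chain}
Let $\LL$ be an extended lifting of a local solution. For $\LL$-a.e.\ $\lambda$, the curve $\mu_t:=E_t\lambda$ belongs to $\PP(X)$ for a.e.\ $t$ and has the following property. If $z:C_T(\hX)\to\R$ is Borel and $\phi\in C^1_c(X\times\R)$, then $t\mapsto\int\phi(\gamma_t,z(\gamma))\,d\lambda(\gamma)$ is absolutely continuous on $[0,T]$, with derivative
\[
\int\nabla_x\phi(\gamma_t,z(\gamma))\cdot b_t(\gamma_t,\mu_t)\,d\lambda(\gamma).
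\]
In particular, $\frac{d}{dt}L_\phi(\mu_t)=\int\nabla\phi\cdot b_t(\cdot,\mu_t)\,d\mu_t$ for $\phi\in C^1_c(X)$.
\end{lemma}

\begin{proof}
By Fubini's theorem, for $\LL$-a.e.\ $\lambda$ we have $\mu_t\in\PP(X)$ for a.e.\ $t$, and
\[
\int_0^T\!\!\int_{B_R}|b_t(x,\mu_t)|\,d\mu_t\,dt<+\infty\qquad\text{for all }R.
\]
Along an extended integral curve, $\phi(\gamma_t,z(\gamma))$ vanishes near every time at which $\gamma_t=\infty$, and it is absolutely continuous near every other time. It is therefore absolutely continuous on $[0,T]$. We apply the chain rule and integrate with respect to $\lambda$.
\end{proof}

Let $\mathcal S\subset C_T(X)\times C_T(\PP(X))$ be the set of pairs $(\gamma,\bmu)$ such that $\gamma$ is an integral curve of $b_t(\cdot,\mu_t)$. It is Borel, since it is defined by $\int_0^T|b_s(\gamma_s,\mu_s)|\,ds<+\infty$ and by the integral equation at rational times. Hence
\[
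\SPS:=\big\{\lambda\in\PP(C_T(X)):\ (\gamma,E\lambda)\in\mathcal S\text{ for $\lambda$-a.e. }\gamma\big\}
\]
is Borel too. The liftings are the probability measures on $\SPS$ with $(E_t)_\sharp\LL=M_t$ for all $t$.

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
The properties of $\Lambda$ follow from Lemma \ref{lem:chain}. Disintegrate $\LL=\int\LL_{\bmu}\,d\Lambda(\bmu)$ with respect to $E$, and let $G(\bmu):=\int\lambda\,d\LL_{\bmu}(\lambda)$. For $\Lambda$-a.e.\ $\bmu$, the measures $\lambda$ in this average satisfy $E\lambda=\bmu$ and are concentrated on $\{\gamma:(\gamma,\bmu)\in\mathcal S\}$. Both properties pass to $G(\bmu)$.
\end{proof}

\begin{oss}
In \cite{PS25}, $\Lambda$-a.e.\ curve is also absolutely continuous for the Wasserstein distance built on $|x-y|\wedge1$. This holds for every lifting if $b\in L^1(\Xi)$, because that distance between $\mu_s$ and $\mu_t$ is at most $\int_s^t\int|b_r(\cdot,\mu_r)|\,d\mu_r\,dr$. For general local solutions we assert only narrow continuity, as in \cite{Pin25}.
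\end{oss}

\section{Nested superposition through infinity}\label{sec:ext}

\subsection{Existence of extended liftings}
The next statement contains Theorem \ref{thm:main}(1). It does not assume continuity in time, which will matter in Section \ref{sec:dual}.

\begin{prop}\label{prop:ext}
Let $(M_t)$ be a Borel family in $\PP(\PP(X))$ and let $b$ be Borel. Assume \eqref{eq:weak} and \eqref{eq:loc}. Then there is $\LL\in\PP(\PP(C_T(\hX)))$ such that $(E_t)_\sharp\LL=M_t$ for a.e.\ $t$, and $\LL$-a.e.\ $\lambda$ is concentrated on extended integral curves of $b_t(\cdot,E_t\lambda)$. If $(M_t)$ is continuous, the marginal identity holds for all $t$.
\end{prop}

\begin{proof}
\textbf{Step 1}: \textit{an embedding adapted to $b$.}
Let $\theta_k(x):=\chi_k(x)(1,x)\in\R^{d+1}$ and $w_k:=|\theta_k|+|\nabla\theta_k|$. By \eqref{eq:loc} we can choose $c_k>0$ with
\[
c_k\Big(\sup w_k+\int w_k|b|\,d\Xi\Big)\le2^{-k}.
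\]
Set $\Theta:=\sum_kc_k\theta_k$ and $w:=\sum_kc_kw_k$. Then $w$ is bounded and vanishes at infinity, $|\Theta|+|\nabla\Theta|\le w$, and $w|b|\in L^1(\Xi)$.

We have $\Theta(x)=\eta(x)(1,x)$ with $\eta$ smooth and positive. Thus $P\circ\Theta=\operatorname{id}$ on $X$, where $P(s,y):=y/s$ is smooth on $\{s>0\}$. With $\Theta(\infty):=0$, the map $\Theta$ is a homeomorphism from $\hX$ onto a compact set $K\subset\R^{d+1}$.

\textbf{Step 2}: \textit{the transformed equation.}
Let $N_t:=(\Theta_\sharp)_\sharp M_t$. Define a Borel field on $\R^{d+1}$ by
\[
b'_t(\Theta(x),\Theta_\sharp\mu):=\nabla\Theta(x)\,b_t(x,\mu)\qquad\text{for }x\in X,\ \mu\in\PP(X),
\]
and $b':=0$ elsewhere. This field is globally integrable with respect to $(N_t)$.

For $\psi\in C^1_c(\R^{d+1})$, the function $\phi:=\psi\circ\Theta-\psi(0)$ satisfies $|\phi|+|\nabla\phi|\le Cw$. Take $C^1_c$ cut-off functions with $0\le\zeta_R\le1$, $\zeta_R=1$ on $B_R$ and $|\nabla\zeta_R|\le1$. The functions $\zeta_R\phi$ satisfy the same bound with $2C$, and they converge pointwise to $\phi$ together with their gradients. By dominated convergence, \eqref{eq:weak} remains true for cylinder functions built from such functions $\phi$. Since $L_\psi(\Theta_\sharp\mu)=L_\phi(\mu)+\psi(0)$, the family $(N_t)$ solves \eqref{eq:weak} with the field $b'$.

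By the Stone--Weierstrass theorem, some countable family of cylinder functions is dense in $C(\PP(K))$. For each $F$ in this family, $t\mapsto\int F\,dN_t$ belongs to $W^{1,1}(0,T)$. These functions are therefore uniformly continuous outside one negligible set of times. As $\PP(\PP(K))$ is compact, $(N_t)$ agrees a.e.\ with a continuous curve in $\PP(\PP(K))$. No modification is needed if $(M_t)$ is continuous.

\textbf{Step 3}: \textit{conclusion.}
Theorem \ref{thm:PS} gives a lifting of this curve. Almost all its trajectories $\gamma'$ lie in $K$ at rational times, hence at all times. Let $\LL$ be its nested push-forward under $\gamma'\mapsto\gamma:=\Theta^{-1}\circ\gamma'$. Then $\LL$ has the required marginals. On $\{t:\gamma_t\neq\infty\}$ the curve $\gamma=P\circ\gamma'$ is locally absolutely continuous. Since $\nabla P(\Theta)\nabla\Theta$ is the identity, it solves $\dot\gamma_t=b_t(\gamma_t,E_t\lambda)$ there.
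\end{proof}

\subsection{Lyapunov functions and optimal growth}

\begin{proof}[Proof of Theorem \ref{thm:lyap}]
(1) Let $\LL$ be an extended lifting. For $\LL$-a.e.\ $\lambda$ and $\lambda$-a.e.\ $\gamma$, with $\mu_t=E_t\lambda$, we have $\gamma_0\in X$ and
\[
J:=\int_0^T(\mathcal Au)^+(t,\gamma_t,\mu_t)\,dt<+\infty.
\]
By Lemma \ref{lem:chain}, before the first explosion time the function $t\mapsto u(t,\gamma_t,L_\Phi(\mu_t))$ is locally absolutely continuous, with derivative $\mathcal Au(t,\gamma_t,\mu_t)$. It therefore exceeds its initial value by at most $J$. As $L_\Phi$ is bounded, $\gamma$ stays in a ball and cannot explode.

(2) Assume that $\int_1^\infty dr/g=+\infty$. Apply (1) to $u(x):=\int_0^{|x|}\min\{(r-1)^+,1\}\,g(r)^{-1}dr$, and use Proposition \ref{prop:ext}. If instead the integral converges, the solution \eqref{eq:cauchy} has no lifting, although
\[
\int\frac{|b(x)|}{g(|x|)}\,d\mu=\frac2\pi\int_0^\infty\frac{dr}{g(r)}<+\infty .\qedhere
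\]
\end{proof}

\section{The duality formula}\label{sec:dual}

Fix a local solution and a gauge $V$. For $F\in\mathcal T$ there are constants $C,R$ such that
\[
|\mathcal DF(t,\rho)|\le C\Big(1+\int_{B_R}|b_t(\cdot,\mu)|\,d\mu\Big)\qquad\text{for all }\rho\in\mathcal R_V(\mu).
\]
So $H_F$ is bounded below by an integrable function. It is universally measurable by Theorem \ref{thm:sel}, and \eqref{eq:CV} is well defined.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
\textbf{Step 1}: \textit{every extended lifting costs at least $\mathcal C_V$.}
Let $z(\gamma):=\max_tV(\gamma_t)$, and let $\LL$ be an extended lifting with $\iint z\,d\lambda\,d\LL<+\infty$. For $\LL$-a.e.\ $\lambda$, let $\rho_t$ be the law of $(\gamma_t,z(\gamma))$ under $\lambda$. Then $\rho_t\in\mathcal R_V(E_t\lambda)$ for a.e.\ $t$. By Lemma \ref{lem:chain}, $t\mapsto F(t,\rho_t)$ is absolutely continuous with derivative $\mathcal DF(t,\rho_t)$, and it vanishes at $0$ and $T$. Hence
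\[
\int_0^TH_F(t,E_t\lambda)\,dt\le T\int z\,d\lambda .
\]
We integrate with respect to $\LL$ and take the supremum over $F$.

If $\mathcal C_V=+\infty$, this step and Proposition \ref{prop:ext} prove \eqref{eq:duality}. From now on we assume that $\mathcal C_V<+\infty$.

\textbf{Step 2}: \textit{a compact set of marked evolutions.}
Let $\overline Z$ be the closure of $Z_V$ in $X\times[0,+\infty]$, and let $p(x,z):=x$. Let $\mathcal K$ be the set of positive measures $\mathsf N$ on $[0,T]\times\PP(\overline Z)$ whose image under $(t,\rho)\mapsto(t,p_\sharp\rho)$ is $M_t\otimes dt$. This set is nonempty, convex and closed. Preimages of compact sets under $p:\overline Z\to X$ are compact, and by Prokhorov's theorem the same is true for $p_\sharp$. Thus $\mathcal K$ is tight, and therefore compact. Define
\[
c(\mathsf N):=\iint z\,d\rho\,d\mathsf N(t,\rho),\qquad\ell_F(\mathsf N):=\int\mathcal DF\,d\mathsf N .
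\]
The functional $c$ is affine and lower semicontinuous, and the functionals $\ell_F$ form a vector space.

Each $\ell_F$ is continuous on $\mathcal K$. Indeed, if $b$ is replaced by a bounded continuous field $b'$, then $\mathcal DF$ becomes bounded and continuous in $(t,\rho)$. This replacement changes $\ell_F$ by at most $C\int_{\{|x|\le R\}}|b-b'|\,d\Xi$, uniformly on $\mathcal K$. By \eqref{eq:loc}, the latter quantity can be made arbitrarily small.

\textbf{Step 3}: \textit{a marked solution.}
We claim that
\[
\min_{\mathcal K}(c+\ell_F)=\int_0^T\!\!\int H_F\,dM_t\,dt .
\]
If $c(\mathsf N)<+\infty$, then $\rho\in\mathcal R_V(p_\sharp\rho)$ for $\mathsf N$-a.e.\ $(t,\rho)$, which gives ``$\ge$''. For the converse, Theorem \ref{thm:sel} provides a measurable choice $\rho_{t,\mu}\in\mathcal R_V(\mu)$ that attains $H_F(t,\mu)$ up to $\eps$. We take as $\mathsf N$ the image of $M_t\otimes dt$ under $(t,\mu)\mapsto(t,\rho_{t,\mu})$, and let $\eps\downarrow0$.

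By Lemma \ref{lem:minimax}, there is $\mathsf N\in\mathcal K$ with $c(\mathsf N)=T\mathcal C_V$ and $\ell_F(\mathsf N)=0$ for all $F\in\mathcal T$. Disintegrate $\mathsf N=N_t\otimes dt$. Since $c(\mathsf N)$ is finite, $N_t\in\PP(\PP(Z_V))$ for a.e.\ $t$. The identities $\ell_F(\mathsf N)=0$ imply that $(N_t)$ solves \eqref{eq:weak} in $\R^{d+1}$ with the field
\[
\big((x,z),\rho\big)\mapsto\big(b_t(x,p_\sharp\rho),0\big).
\]
This field satisfies \eqref{eq:loc}.

\textbf{Step 4}: \textit{removing the marks.}
Apply Proposition \ref{prop:ext} in $\R^{d+1}$ to $(N_t)$. Almost every resulting trajectory lies in $Z_V$ at a dense set of times. By continuity, it always lies in $Z_V\cup\{\infty\}$. On each connected component $I$ of the set of times at which it is finite, its mark $z$ is constant. There are two cases.
\begin{itemize}
\item If $z<V(\infty)$ on some component $I$, then on $I$ the $x$-coordinate stays in the compact set $\{V\le z\}\subset X$. Hence $I$ is also closed, and $I=[0,T]$.
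\item Otherwise $z=V(\infty)<+\infty$ on every component. The trajectory can then tend to infinity only through its $x$-coordinate.
\end{itemize}
In both cases the mark is a single number $z$, and the $x$-coordinate defines a curve $\gamma\in C_T(\hX)$ with $\max_tV(\gamma_t)\le z$.

Let $\LL$ be obtained by keeping only $\gamma$. Then $(E_t)_\sharp\LL=M_t$ for a.e.\ $t$, and for all $t$ by continuity. By the form of the field, $\LL$ is an extended lifting of $(\bM,b)$. Finally,
\[
\iint\max_tV(\gamma_t)\,d\lambda\,d\LL\le\frac{c(\mathsf N)}{T}=\mathcal C_V .
\]
This proves \eqref{eq:duality}.

As $R\to\infty$, $\max_tV_R(\gamma_t)$ decreases to the indicator function of the exploding curves. Exchanging the infima over $R$ and over $\LL$ gives the formula for $\inf\operatorname{Ex}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
If $V$ is coercive and $\mathcal C_V<+\infty$, a minimizer in \eqref{eq:duality} is a lifting. Conversely, given a lifting $\LL$, choose $R_n\uparrow\infty$ such that
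\[
\int\lambda\big(\{\max_t|\gamma_t|>R_n\}\big)\,d\LL\le2^{-n}\qquad(n\ge1).
\]
Then $V:=\sum_nV_{R_n}$ is a coercive gauge, and $\mathcal C_V\le1$ by \eqref{eq:duality}.
\end{proof}

\section{The case of a single continuity equation}\label{sec:single}

Let $\bmu$, $v$ and $\m$ be as in Theorem \ref{thm:single}.

\subsection{Max-flow and min-cut}
A \emph{piece} of $\bmu$ is a finite positive measure $\sigma$, concentrated on integral curves of $v$ contained in one fixed ball, such that $\nu_t:=(e_t)_\sharp\sigma\le\mu_t$ for all $t$. We denote its mass by $|\sigma|$. By the chain rule and the local integrability of $v$,
\begin{equation}\label{eq:piece}
\int\phi_T\,d\nu_T-\int\phi_0\,d\nu_0=\int_0^T\!\!\int D\phi\,d\nu_t\,dt\qquad\text{for all }\phi\in C^1([0,T]\times X).
\end{equation}
If $|\sigma|<1$, the \emph{remainder} $(\mu_t-\nu_t)/(1-|\sigma|)$ is again a continuous curve of probability measures solving \eqref{eq:ce}, and $v$ is locally integrable for it.

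\begin{prop}\label{prop:maxflow}
The supremum $m$ of the masses of the pieces of $\bmu$ satisfies $m\ge1-\dft(\bmu)$.
\end{prop}

\begin{proof}
\textbf{Step 1}: \textit{a cut in each ball.}
Fix $n\ge1$ and put $B:=B_n$. Let $\mathcal K$ be the weakly$^*$ compact convex set of triples
\[
(f_0,f,f_T)\in L^\infty(\mu_0)\times L^\infty(\m)\times L^\infty(\mu_T)
\]
whose entries take values in $[0,1]$ and vanish for $x\notin B$. For $\phi\in C^1([0,T]\times X)$ consider the continuous functional
\[
\ell_\phi(f_0,f,f_T):=\int\phi_0f_0\,d\mu_0+\int fD\phi\,d\m-\int\phi_Tf_T\,d\mu_T .
\]
Suppose that all the $\ell_\phi$ vanish at a triple. Then $\nu_t:=f(t,\cdot)\mu_t$ solves \eqref{eq:ce}, has mass $\int f_T\,d\mu_T$ for a.e.\ $t$, and $v\in L^1(\nu_t\otimes dt)$. It has a narrowly continuous representative \cite[Lemma 8.1.2]{AGS08}, which is supported in $B$ and bounded by $\mu_t$ at every time. By Ambrosio's principle, this representative comes from a piece. Hence $\int f_T\,d\mu_T\le m$.

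Apply Lemma \ref{lem:minimax} with $c=-\int f_T\,d\mu_T$. The optimization over $\mathcal K$ is explicit, and we obtain
\[
\inf_{\phi\in C^1}\Big\{\int_B\phi_0^+\,d\mu_0+\int_{[0,T]\times B}(D\phi)^+\,d\m+\int_B(1-\phi_T)^+\,d\mu_T\Big\}\le m .
\]
Let $\beta\in C^1(\R;[0,1])$ satisfy $0\le\beta'\le1$ and $|\beta(s)-\min\{s^+,1\}|\le\eps$. Replacing $\phi$ by $\beta\circ\phi$ increases the expression in braces by at most $2\eps$. So there is $\phi^n\in\mathcal U$ with
\begin{equation}\label{eq:cut}
\int_{B_n}\phi^n_0\,d\mu_0+\int_{[0,T]\times B_n}(D\phi^n)^+\,d\m+\int_{B_n}(1-\phi^n_T)\,d\mu_T\le m+\frac1n .
\end{equation}

\textbf{Step 2}: \textit{strong convergence of the cuts.}
On $\mathcal U$ define the nonnegative convex functionals
\[
a_k(\phi):=\int\chi_k\phi_0\,d\mu_0+\int\chi_k(D\phi)^+\,d\m+\int\chi_k(1-\phi_T)\,d\mu_T .
\]
By \eqref{eq:cut}, $\limsup_n\sum_{k\le K}a_k(\phi^n)\le m$ for every $K$. Passing to a subsequence, we may assume that $a_k(\phi^n)\to\bar a_k$ for all $k$, with $\sum_k\bar a_k\le m$, and that $\phi^n\rightharpoonup u$ weakly in $L^2(\m)$.

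By Mazur's lemma, there are finite convex combinations $\psi^n$ of $\{\phi^j:j\ge n\}$ that converge to $u$ $\m$-a.e. Convexity gives $\limsup_na_k(\psi^n)\le\bar a_k$. Since $v\cdot\nabla\chi_k\in L^1(\m)$, dominated convergence allows us to choose, for given $\eps>0$, indices $n_k$ such that
\begin{equation}\label{eq:nk}
a_k(\psi^{n_k})+\int|\psi^{n_k}-u|\,|v\cdot\nabla\chi_k|\,d\m\le\bar a_k+2^{-k}\eps .
\end{equation}

\textbf{Step 3}: \textit{gluing.}
The function $\phi:=\sum_k\chi_k\psi^{n_k}$ belongs to $\mathcal U$. As $\sum_k\nabla\chi_k=0$,
\[
D\phi=\sum_k\chi_kD\psi^{n_k}+\sum_k(\psi^{n_k}-u)\,v\cdot\nabla\chi_k .
\]
Summing \eqref{eq:nk} over $k$, we get
\[
1-\dft(\bmu)\le\int\phi_0\,d\mu_0+\int(D\phi)^+\,d\m+\int(1-\phi_T)\,d\mu_T\le m+\eps .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:single}}
\textbf{Step 1}: \textit{the formula for the defect.}
Let $\lambda$ be an extended superposition and let $\phi\in\mathcal U$. The quantity
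\[
\phi(T,\gamma_T)-\phi(0,\gamma_0)-\int_0^T(D\phi)^+(t,\gamma_t)\,dt
\]
is defined for $\lambda$-a.e.\ $\gamma$. It is at most $1$, and it is at most $0$ if $\gamma$ does not explode. Integrating, we see that the explosion probability of $\lambda$ is at least $\dft(\bmu)$.

Conversely, let $\sigma$ be a piece. If $|\sigma|=1$, it is a superposition. Otherwise, Proposition \ref{prop:ext} gives an extended superposition $\lambda'$ of its remainder. Then $\sigma+(1-|\sigma|)\lambda'$ is an extended superposition of $\bmu$ with explosion probability at most $1-|\sigma|$. Proposition \ref{prop:maxflow} now gives the formula.

\textbf{Step 2}: (i)$\Rightarrow$(ii)$\Rightarrow$(iii).
Along an integral curve,
\[
\phi(T,\gamma_T)-\phi(0,\gamma_0)=\int_0^TD\phi(t,\gamma_t)\,dt.
\]
Integrating with respect to a superposition, and applying Tonelli's theorem to $(D\phi)^+$ and $(D\phi)^-$, we obtain (ii). The implication (ii)$\Rightarrow$(iii) is immediate.

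\textbf{Step 3}: \textit{if $\dft(\bmu)=0$, every remainder has zero defect.}
By Proposition \ref{prop:maxflow}, there are pieces whose masses tend to $1$. Their marginals $\nu^n_t$ converge to $\mu_t$ in total variation for every $t$. Along a subsequence, the densities $f^n\le1$ of $\nu^n_t\otimes dt$ with respect to $\m$ converge to $1$ a.e.

Let $\phi\in\mathcal U$ satisfy $(D\phi)^+\in L^1(\m)$. We pass to the limit in \eqref{eq:piece} for $\nu^n$, using dominated convergence for $(D\phi)^+$ and Fatou's lemma for $(D\phi)^-$. This gives
\begin{equation}\label{eq:ineq}
\int\phi_T\,d\mu_T-\int\phi_0\,d\mu_0\le\int D\phi\,d\m .
\end{equation}

Now let $\sigma$ be any piece with $|\sigma|<1$ and marginals $\nu_t$. Let $\phi\in\mathcal U$ be such that $(D\phi)^+$ is integrable for the remainder. Since $D\phi\in L^1(\nu_t\otimes dt)$, we have $(D\phi)^+\in L^1(\m)$. Subtracting \eqref{eq:piece} from \eqref{eq:ineq}, we obtain \eqref{eq:ineq} for the remainder. Its defect is therefore zero.

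\textbf{Step 4}: (iii)$\Rightarrow$(i).
By Step 3 and Proposition \ref{prop:maxflow}, every remainder has a piece of mass at least $1/2$. Starting from $\sigma_0=0$ and adding such pieces after rescaling, we construct pieces $\sigma_0\le\sigma_1\le\sigma_2\le\dots$ of $\bmu$ with $|\sigma_n|\ge1-2^{-n}$. Their supremum $\lambda$ is a probability measure on integral curves with $E_t\lambda\le\mu_t$. Both sides have mass one, so $E\lambda=\bmu$. \qed

\subsection{From $\Lambda$ to $\LL$}

\begin{co}\label{co:second}
Let $(\bM,b)$ be a local solution. Let $\Lambda\in\PP(C_T(\PP(X)))$ have time marginals $M_t$ and be concentrated on solutions of \eqref{eq:nonlocal}. There is a lifting $\LL$ with $E_\sharp\LL=\Lambda$ if and only if $\Lambda$-a.e.\ $\bmu$ satisfies condition {\rm(ii)} of Theorem \ref{thm:single} with $v_t=b_t(\cdot,\mu_t)$.
\end{co}

\begin{proof}
By \eqref{eq:loc} and Fubini's theorem, Theorem \ref{thm:single} applies to $\Lambda$-a.e.\ $\bmu$. The condition therefore says that $\Lambda$ is concentrated on the universally measurable set $E(\SPS)$. This is clearly necessary. If it holds, Theorem \ref{thm:sel} gives a universally measurable map $G:E(\SPS)\to\SPS$ with $E\circ G=\operatorname{id}$, and we take $\LL:=G_\sharp\Lambda$.
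\end{proof}

\section{Finitely many particles do not suffice}\label{sec:ex}

We prove Theorem \ref{thm:ex}. It is enough to treat $d=2$ and $T=1$. In the example, the particles make nested excursions indexed by a tree, and a particle explodes when a percolation on the tree has an infinite open branch. The random measure can make choices that protect $k$ given particles, but no choice protects all of them.

\subsection{Construction}
Let $q_n:=2^n$, and choose integers $N_n$ with $(1-1/q_n)^{N_n}\le2^{-n-1}$. The \emph{nodes} of generation $n\ge1$ are the words $\alpha=(i_1,\dots,i_n)$ with $1\le i_j\le N_j$; we write $|\alpha|=n$. Inductively, choose open intervals $I_\alpha$ and functions $h_\alpha\in C^1([0,1];[0,1])$ such that:
\begin{itemize}
\item $\{h_\alpha>0\}=I_\alpha$;
\item the intervals of one generation have disjoint closures, contained in $(0,1)$;
\item $h_\alpha=1$ on the intervals of the children of $\alpha$.
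\end{itemize}
For each $t$, the nodes $\alpha$ with $t\in I_\alpha$ form a possibly empty chain $\beta(t)$, with at most one node in each generation. Define the locally bounded Borel field
\[
b_t(x):=\Big(0,\sum_{|\alpha|=n}h_\alpha'(t)\Big)\quad\text{if }n-1<x_2<n,\ n\ge1,\qquad b_t(x):=0\quad\text{otherwise}.
\]

Let $\Omega:=\prod_\alpha\{1,\dots,q_{|\alpha|}\}$, with the product topology and the uniform product measure $\mathbb P$. Fix a continuous injection $j:\Omega\to[0,1]$. Given $\xi,\omega\in\Omega$, call a node \emph{open} if $\xi$ and $\omega$ agree at that node and at all its ancestors. Set
\[
y^{\xi,\omega}(t):=\sum_{\alpha\text{ open}}h_\alpha(t),\qquad\gamma^{\xi,\omega}_t:=\big(j(\xi),y^{\xi,\omega}(t)\big)\in\hX,
\]
where $\gamma^{\xi,\omega}_t=\infty$ if the sum diverges. We think of $\xi$ as the label of a particle, and of $\omega$ as the choices made by the random measure.

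The function $\min\{y^{\xi,\omega},n\}$ is the sum of the $h_\alpha$ over the open nodes with $|\alpha|\le n$. Hence $\gamma^{\xi,\omega}_t$ is continuous in $(t,\xi,\omega)$. Moreover, $h'_\alpha(t)\ne0$ only if $0<h_\alpha(t)<1$, and then $\alpha$ is the last node of $\beta(t)$. In that case, $y^{\xi,\omega}(t)\in(|\alpha|-1,|\alpha|)$ if $\alpha$ is open, and $y^{\xi,\omega}(t)$ is an integer otherwise. It follows that $\gamma^{\xi,\omega}$ is an extended integral curve of $b$.

Let $\mu^\omega_t$ be the law of $\gamma_t^{\xi,\omega}$ when $\xi\sim\mathbb P$. It gives mass at most $1/q_n$ to the event $\{y^{\xi,\omega}(t)>n-1\}$. Thus $\mu^\omega_t\in\PP(X)$, and it is continuous in $(t,\omega)$. It depends on $\omega$ only through $(\omega_\alpha)_{\alpha\in\beta(t)}$. As in Lemma \ref{lem:chain}, each curve $\bmu^\omega$ solves \eqref{eq:nonlocal}. Let $M_t$ be the law of $\mu_t^\omega$ when $\omega\sim\mathbb P$. By the chain rule, $(\bM,b)$ is a local solution.

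\subsection{Proof of Claim (1)}
Fix $\omega$ and let $\xi\sim\mathbb P$. The events $\{\xi_\alpha=\omega_\alpha\}$ are independent, with probabilities $1/q_{|\alpha|}$. Starting from the first generation, select at each step the first open child of the node selected before. The probability of failing at generation $n$ is at most $2^{-n-1}$. So, with probability at least $1/2$, there is an infinite chain of open nodes. Its intervals have a common point, at which $y^{\xi,\omega}=+\infty$. Hence
\begin{equation}\label{eq:perc}
\mathbb P\big(\{\xi:\gamma^{\xi,\omega}\text{ explodes}\}\big)\ge\tfrac12\qquad\text{for every }\omega\in\Omega .
\end{equation}

Suppose that $\LL$ is a lifting. For $\LL$-a.e.\ $\lambda$, with $\mu_t:=E_t\lambda$, the pair $(t,\mu_t)$ belongs to the compact set $\{(s,\mu_s^\omega):s\in[0,1],\ \omega\in\Omega\}$ for all rational $t$, and therefore for all $t$.

If $t\in I_\alpha$, the measure $\mu^\omega_t$ determines $\omega_\alpha$. Indeed, it charges $\{x_2>|\alpha|-1\}$, and the labels of the particles in this region satisfy $\xi_\alpha=\omega_\alpha$. Thus the sets
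\[
\{t\in I_\alpha:\ \mu_t=\mu^\omega_t\text{ for some $\omega$ with }\omega_\alpha=a\},\qquad a=1,\dots,q_{|\alpha|},
\]
form a partition of $I_\alpha$. They are relatively closed, by compactness of $\Omega$. Since $I_\alpha$ is connected, only one of them is nonempty; call its index $\bar\omega_\alpha$. As $\mu_t^\omega$ depends only on $(\omega_\alpha)_{\alpha\in\beta(t)}$, we obtain $\mu_t=\mu_t^{\bar\omega}$ for all $t$.

The first component of $b$ vanishes. So $\lambda$-a.e.\ $\gamma$ has a constant first coordinate $j(\xi)$, and $\xi$ has law $\mathbb P$. The measure $\mu_t^{\bar\omega}$ is concentrated on a graph over the first coordinate, so $\gamma_t=\gamma_t^{\xi,\bar\omega}$ at all rational times, almost surely. By continuity $\gamma=\gamma^{\xi,\bar\omega}$, and \eqref{eq:perc} contradicts $\operatorname{Ex}(\LL)=0$. \qed

\subsection{Proof of Claim (2)}
Let $\xi^1,\dots,\xi^k$ be independent with law $\mathbb P$. For each $n$ with $q_n>k$, let $\eps_n$ be a Bernoulli variable with mean $k/q_n$. All these variables are taken independent. For each node $\alpha$ of such a generation $n$, choose by a fixed rule a set $S_\alpha\subset\{1,\dots,q_n\}$ that has $k$ elements and contains $\xi^1_\alpha,\dots,\xi^k_\alpha$.

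Conditionally on these data, draw the $\omega_\alpha$ independently, as follows:
\begin{itemize}
\item uniformly in $S_\alpha$, if $\eps_{|\alpha|}=1$;
\item uniformly in the complement of $S_\alpha$, if $\eps_{|\alpha|}=0$;
\item uniformly in $\{1,\dots,q_{|\alpha|}\}$, if $q_{|\alpha|}\le k$.
\end{itemize}
Given $\xi^1,\dots,\xi^k$, each $\omega_\alpha$ is uniform. The $\omega_\alpha$ along any chain are also conditionally independent, because they belong to different generations. At time $t$ only the chain $\beta(t)$ matters. Hence $(\gamma_t^{\xi^1,\omega},\dots,\gamma_t^{\xi^k,\omega},\mu^\omega_t)$ has the same law as for an independent $\omega\sim\mathbb P$, namely $\int\mu^{\otimes k}\otimes\delta_\mu\,dM_t(\mu)$.

Almost surely, $\eps_n=0$ for some $n$. No node of that generation is open for any of the pairs $(\xi^i,\omega)$. So the $k$ curves $\gamma^{\xi^i,\omega}$ are bounded, and $(\gamma^{\xi^1,\omega},\dots,\gamma^{\xi^k,\omega},\bmu^\omega)$ has the required properties. \qed

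\begin{oss}\label{rem:bar}
Since $b$ does not depend on $\mu$, the barycenter $\bar\mu_t:=\int\mu\,dM_t(\mu)$ solves \eqref{eq:ce} with $v=b$. By Claim (2) with $k=1$, it has a superposition. On the other hand, the law of $\gamma^{\xi,\omega}$ under $\mathbb P\otimes\mathbb P$ is an extended superposition that explodes with probability at least $1/2$. Thus the local solution $(\delta_{\bar\mu_t},b)$ has a lifting, but it satisfies neither of the sufficient conditions of Theorem \ref{thm:lyap}.
\end{oss}

\appendix
\section{Convex duality and measurable selection}\label{app}

The following form of the minimax theorem is standard. We include a proof because $c$ may take the value $+\infty$.

\begin{lemma}\label{lem:minimax}
Let $\mathcal K$ be a nonempty compact convex subset of a locally convex Hausdorff space. Let $c:\mathcal K\to(-\infty,+\infty]$ be convex and lower semicontinuous, and let $\mathcal V$ be a vector space of continuous affine functions on $\mathcal K$. Then, with $\min\emptyset=+\infty$,
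\[
\min\{c(\kappa):\ \kappa\in\mathcal K,\ \ell(\kappa)=0\text{ for all }\ell\in\mathcal V\}=\sup_{\ell\in\mathcal V}\min_{\mathcal K}(c+\ell).
\]
\end{lemma}

\begin{proof}
The inequality ``$\ge$'' is clear. Assume that the right-hand side $s$ is finite, and fix $\ell_1,\dots,\ell_n\in\mathcal V$. The set
\[
A:=\{(\ell_1(\kappa),\dots,\ell_n(\kappa),r):\ \kappa\in\mathcal K,\ c(\kappa)\le r<+\infty\}
\]
is nonempty, closed and convex. If $(0,s)\notin A$, there are $a\in\R^n$, $a_0\ge0$ and $\eps>0$ such that $a\cdot y+a_0(r-s)\ge\eps$ for all $(y,r)\in A$. Since $c$ is bounded below, we may assume $a_0>0$, at the price of halving $\eps$. Then $\min_{\mathcal K}(c+a_0^{-1}\sum_ia_i\ell_i)>s$, a contradiction.

So the compact sets $\{c\le s,\ \ell=0\}$, $\ell\in\mathcal V$, have the finite intersection property, and they have a common point.
\end{proof}

We also use the Jankov--von Neumann theorem in the form given in \cite[Propositions 7.47 and 7.50]{BS78}.

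\begin{theorem}\label{thm:sel}
Let $Y,Y'$ be Polish spaces, let $D\subset Y\times Y'$ be Borel, and let $f:D\to(-\infty,+\infty]$ be Borel. The projection $D_0$ of $D$ on $Y$ and the function $f^*(y):=\inf\{f(y,y'):(y,y')\in D\}$ are universally measurable. If $f^*>-\infty$ on $D_0$, then for every $\eps>0$ there is a universally measurable map $S:D_0\to Y'$ such that $(y,S(y))\in D$ and $f(y,S(y))\le f^*(y)+\eps$ for all $y\in D_0$.
\end{theorem}

\end{document}
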